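# Berry–Esseen and Lindeberg–Feller theorems for determinantal point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Berry–Esseen inequality with an absolute constant for linear statistics $S=\sum_x f(x)$ of an arbitrary Hermitian determinantal process. For a projection kernel $K$ it gives

$$
\sup_{a}\Big|\mathbb P\Big(\frac{S-\mathbb ES}{\sqrt{\operatorname{Var}S}}\le a\Big)-\Phi(a)\Big|\le \frac{C}{(\operatorname{Var}S)^{3/2}}\iint|f(x)-f(y)|^3|K(x,y)|^2\,d\mu(x)\,d\mu(y).
$$

No variance growth, decay, smoothness or symmetry is assumed. We also prove a necessary and sufficient Lindeberg–Feller criterion and bounds for all cumulants. In the planar theorem of Haimi and Romero, these results replace $C_c^3$ test functions by Lipschitz ones, and by $H^1$ functions for dilated kernels. They lower the threshold for polynomial decay of the kernel from $5$ to the optimal value $2$, and they give the optimal rate of convergence.

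## 1. Introduction

### 1.1. Setting

Let $\mu$ be a Radon measure on a locally compact Polish space. Let $K$ be a self-adjoint, locally trace class operator on $L^2(\mu)$ with $0\le K\le1$ and kernel $K(x,y)$. It defines a determinantal process $\mathcal X$, whose intensity we denote by $\lambda(x)\,d\mu(x)$.

Let $\mathcal B_c$ be the space of real, bounded, compactly supported Borel functions. For $f\in\mathcal B_c$ put $S(f)=\sum_{x\in\mathcal X}f(x)$ and $\bar S(f)=S(f)-\mathbb ES(f)$. If $f$ vanishes outside a relatively compact set $B$, and $K_B=1_BK1_B$, then by [S00, ST]

$$
\mathbb E e^{itS(f)}=\det\big(1+(e^{itf}-1)K_B\big),\qquad t\in\mathbb C. \tag{1}
$$

Write $\kappa_k(f)$ for the $k$-th cumulant of $S(f)$ and $\sigma(f)$ for its standard deviation. Write $\operatorname{Kol}(f)$ for the Kolmogorov distance between $\bar S(f)/\sigma(f)$ and $N(0,1)$.

### 1.2. Previous results

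*Diverging variance.* Soshnikov [S02], extending Costin and Lebowitz, proved asymptotic normality when the variance grows at least like a power of $\mathbb ES(|f|)$. For finite-rank projections, commutator estimates show that $\sigma(f)/\|f\|_\infty\to\infty$ suffices [BD, DL].

Dinh, Ghosh, Tran and Tran [DGTT] considered processes of bounded intensity on $\mathbb R^d$ and the functions $f_R=f(\cdot/R)$ with $f\in\mathcal B_c$. They proved $\operatorname{Kol}(f_R)=O(\log R/\sigma(f_R))$ when $\sigma(f_R)/\log R\to\infty$. For $C^2$ statistics of well-localized projections in dimension $d>2$, this is $O(R^{-(d-2)/2}\log R)$. Cong, Xia and Yukich [CXY] obtain rates for marked processes with exponentially decaying kernels.

*Bounded variance.* This is the typical situation for smooth statistics in the plane. Central limit theorems were proved for analytic and polyanalytic kernels in [RV, AHM, B, HW]. Haimi and Romero removed analyticity.

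**Theorem HR** [HR]. *Let $K_\rho$ be Hermitian reproducing kernels on $\mathbb R^2$ with $|K_\rho(z,w)|\le\phi_\rho(z-w)$, where the $\phi_\rho$ are continuous and*

$$
\sup_\rho\rho^{-1}\|\phi_\rho\|_\infty<\infty,\qquad \sup_\rho\int\phi_\rho<\infty,\qquad \rho\int|z|^3\phi_\rho(z)\,dz\to0. \tag{2}
$$

*For real $f\in C_c^3$, all cumulants of order $k\ge3$ tend to zero as $\rho\to\infty$. Moreover:*

*(i) if $\sigma_\rho(f)\to s<\infty$, then $\bar S_\rho(f)\Rightarrow N(0,s^2)$;*

*(ii) if $\liminf\sigma_\rho(f)>0$, then $\bar S_\rho(f)/\sigma_\rho(f)\Rightarrow N(0,1)$.*

Later, Krishnapur and Yogeshwaran [KY] treated Sobolev and Hölder statistics of stationary processes, under conditions on the higher truncated correlations. Kordyukov [K] treated $C^1$ statistics for spectral projections of Bochner–Schrödinger operators. These theorems rely on stationarity or on strong kernel decay. I know of no earlier Berry–Esseen bound for general kernels that is effective at bounded variance, and of no earlier Lindeberg–Feller criterion for them.

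### 1.3. New results

Put $q(x)=\lambda(x)-\int|K(x,y)|^2d\mu(y)$. This is the diagonal of $K-K^2$. It is nonnegative, and it vanishes a.e. exactly when $K$ is a projection. For a real Borel function $f$, define a measure $\nu_f$ on $(0,\infty)$ by

$$
\int g\,d\nu_f=\frac12\iint g(|f(x)-f(y)|)\,|K(x,y)|^2d\mu(x)d\mu(y)+\int g(|f|)\,q\,d\mu \tag{3}
$$

for $g\ge0$ with $g(0)=0$. Let $M_p(f)=\int u^p\,d\nu_f(u)$ and $H_f=(1-K)^{1/2}fK^{1/2}$. We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert–Schmidt norms. For $f\in\mathcal B_c$, the usual variance formula reads

$$
\sigma(f)^2=\operatorname{tr}(fKf)-\operatorname{tr}(fKfK)=M_2(f)=\|H_f\|_2^2 .
$$

Extend the seminorm $\sigma=M_2^{1/2}$ to all $f$. Call $f$ **admissible** if $\sigma(f-f_n)\to0$ for some $f_n\in\mathcal B_c$. Then $\bar S(f)$ and $H_f$ are defined as limits in $L^2(\mathbb P)$ and in Hilbert–Schmidt norm.

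Since $\sigma(f)^2\le2\int f^2\lambda\,d\mu$, every $f\in L^2(\lambda\mu)$ is admissible. So is every $f\in L^1(\lambda\mu)$ with $\sigma(f)<\infty$, and then $\bar S(f)$ is the usual centred sum. To see this, truncate first the values and then the support of $f$, and use dominated convergence.

For admissible $f$ with $\sigma(f)>0$, set

$$
\ell(v)=\min(v^2,v^3),\quad L_f(t)=\int\ell(|t|u)\,d\nu_f(u),\quad \Lambda(f)=L_f\big(1/\sigma(f)\big),\quad \eta(f)=\|H_f\|.
$$

Throughout, $C$ and $c$ denote positive absolute constants.

**Theorem 1 (Berry–Esseen).** *For every $K$, every admissible $f$ with $\sigma=\sigma(f)>0$, and every real $t$,*

$$
\big|\mathbb Ee^{it\bar S(f)}-e^{-\sigma^2t^2/2}\big|\le C\,L_f(t)\,e^{-\sigma^2t^2/2+L_f(t)/2}. \tag{4}
$$

*Moreover, for $2\le p\le3$,*

$$
\operatorname{Kol}(f)\le C\Lambda(f)\le C\,M_p(f)/\sigma^p .
$$

In particular $\operatorname{Kol}(f)\le C\|f\|_\infty/\sigma(f)$. This already removes the logarithm and the intensity hypothesis from the determinantal case of [DGTT].

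**Theorem 2 (Lindeberg–Feller).** *Let $K_n$ be kernels as above, possibly on different spaces. Let $f_n$ be admissible for $K_n$, with $\sigma(f_n)=1$. The following are equivalent:*

*(a) $\int_{u>\varepsilon}u^2\,d\nu_{f_n}(u)\to0$ for every $\varepsilon>0$;*

*(b) $\bar S(f_n)\Rightarrow N(0,1)$ and $\eta(f_n)\to0$.*

**Theorem 3 (Cumulants).** *For every $K$, every $f\in\mathcal B_c$ and every $k\ge2$,*

$$
|\kappa_k(f)|\le C^k\,k!\,M_k(f).
$$

Independent variables $Y_1,\dots,Y_n$ correspond to a sum of rank-one projections on $n$ disjoint copies of $\mathbb R$. In that case $\nu_f=\frac12\sum_i\operatorname{Law}|Y_i-Y_i'|$ on $(0,\infty)$, where $Y_i'$ is an independent copy of $Y_i$, and $\eta^2=\max_i\operatorname{Var}Y_i$. So Theorems 1 and 2 contain the classical theorems, up to the value of the constant, and $\eta\to0$ is Feller's negligibility condition.

The condition on $\eta$ cannot be dropped from (b). For the circular unitary ensemble and $f=2\cos\theta$ one has $\sigma^2=2$ and $\eta=1$, yet the strong Szegő theorem gives a Gaussian limit. Limits of that kind are not covered here.

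**Corollary 4 (Improvement of Theorem HR).** *Let $K_\rho$ be any kernels as in §1.1 on $\mathbb R^2$, with Lebesgue measure.*

*(a) Let $f$ be Lipschitz and supported in a compact set $B$. Put $A=\max(2\|f\|_\infty,\operatorname{Lip}f)$ and*

$$
\varepsilon_\rho=\int_B\int_{\mathbb R^2}\min(1,|z-w|)^3|K_\rho(z,w)|^2\,dw\,dz+\int_Bq_\rho .
$$

*Then $|\kappa_{k,\rho}(f)|\le k!(CA)^k\varepsilon_\rho$ for $k\ge3$, and $\operatorname{Kol}_\rho(f)\le CA^3\varepsilon_\rho/\sigma_\rho(f)^3$. If $\varepsilon_\rho\to0$, all conclusions of Theorem HR hold.*

*(b) Suppose that the $K_\rho$ are projections, $|K_\rho(z,w)|\le\phi_\rho(z-w)$, and*

$$
\sup_\rho\int\min(1,|z|)^2\phi_\rho^2<\infty,\qquad\int\min(1,|z|)^3\phi_\rho^2\to0 .
$$

*Then (i) and (ii) hold for every real $f\in H^1(\mathbb R^2)$.*

*(c) Let $K_\rho(z,w)=\rho K(\sqrt\rho z,\sqrt\rho w)$, where $K$ is a projection with $|K(z,w)|\le\phi(z-w)$. If $\int|z|^2\phi^2<\infty$, then (b) applies. If $\int|z|^3\phi^2<\infty$, then $\varepsilon_\rho=O(\rho^{-1/2})$.*

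Under (2) we have $\varepsilon_\rho\le|B|\,\|\phi_\rho\|_\infty\int|z|^3\phi_\rho\to0$, so (a) contains Theorem HR. The hypothesis of (a) is local and needs only an approximate reproducing property, an extension suggested in [HR].

For dilations with envelope $\phi\asymp(1+|z|)^{-\beta}$, condition (2) requires $\beta>5$, whereas (c) requires $\beta>2$. Section 7 shows that the conclusion can fail at $\beta=2$, and that the rate $\rho^{-1/2}$ cannot be improved.

For stationary kernels no decay is needed at all.

**Corollary 5.** *Let $d\ge2$. Let $K$ on $\mathbb R^d$ have constant intensity $\lambda>0$ and satisfy $|K(x,y)|=\phi(x-y)$. For every nonzero real $f\in H^1+(L^2\cap L^\infty)$, we have $\operatorname{Kol}(f_R)\to0$ as $R\to\infty$.*

*If $f$ is also Lipschitz with compact support, and either $K$ is not a projection or $\int|h|^3\phi(h)^2dh<\infty$, then $\operatorname{Kol}(f_R)=O(R^{-d/2})$.*

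**Method.** We express the logarithmic derivative of the characteristic function through the difference of the projections $P$ and $e^{itf}Pe^{-itf}$. The resulting traces are estimated by a Littlewood–Paley decomposition in the variable $f(x)-f(y)$.

Several ingredients are classical. The algebra of two projections is as in [ASS], and the dilation of a kernel to a projection is as in [L]. Lemma 7 adapts the paraproduct proof of Sobolev product estimates, due to Coifman, Meyer and Bony. Controlling cumulants by commutators is an idea used in [BD].

## 2. Two projections

In Sections 2–4, $P$ is an orthogonal projection on $\mathbb C^N$, $Q=1-P$, and $F=\operatorname{diag}(f_1,\dots,f_N)$ is real. Put $\partial X=FX-XF$. For $m:\mathbb R\to\mathbb C$ define

$$
(m(\partial)X)_{ab}=m(f_a-f_b)X_{ab}.
$$

In particular, $e^{it\partial}X=e^{itF}Xe^{-itF}$ has the same operator norm as $X$. Let

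$$
\nu=\tfrac12\sum_{f_a\ne f_b}|P_{ab}|^2\,\delta_{|f_a-f_b|}.
$$

If $m(0)=0$ and $|m|$ is even, then

$$
\|m(\partial)P\|_2^2=2\int|m|^2d\nu. \tag{5}
$$

Define $M_k$, $\sigma^2=M_2$ and $L(t)$ from $\nu$ as before. Put

$$
\eta=\|QFP\|,\qquad\gamma(t)=\int(1-\cos tu)\,d\nu(u),\qquad \chi(t)=e^{-it\operatorname{tr}PF}\det\big(1+(e^{itF}-1)P\big).
$$

Define $\kappa_k$ by $\log\chi(t)=\sum_{k\ge2}\kappa_k(it)^k/k!$ near $0$. For real $t$, write

$$
U=e^{itF},\quad P_t=UPU^*,\quad P'=i\partial P,\quad D=P_t-P,\quad E=D-tP'.
$$

Since $P'=i(QFP-PFQ)$, we have

$$
PP'P=QP'Q=0,\qquad PP'=-iPFQ,\qquad\|P'\|=\eta,\qquad\operatorname{tr}(PP'P')=\sigma^2. \tag{6}
$$

Also $\|D\|\le\min(1,|t|\eta)$, because $D$ is a difference of projections and $D=\int_0^te^{is\partial}P'\,ds$.

**Lemma 6.** *For real $t$:*

*(a) $\|D^2\|_2^2\le\|E\|_2^2\le8L(t)$.*

*(b) $|\chi(t)|\le e^{-\gamma(t)}$. If $|t|\eta<1$, then $|\chi(t)|\ge\exp\big(-\gamma(t)/(1-t^2\eta^2)\big)$.*

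*(c) If $\|D\|<1$, then $\chi(t)\neq0$ and*

$$
\frac{\chi'(t)}{\chi(t)}=-\operatorname{tr}\big(PP'D(1-D^2)^{-1}\big). \tag{7}
$$

*Proof.* From $D^2=P_t+P-PP_t-P_tP$ we see that $D^2$ commutes with $P$, and that

$$
PD^2=P-PP_tP=-PDP,\qquad QD^2=QP_tQ=QDQ.
$$

(a) By (6), $D^2=QEQ-PEP$. Hence $\|D^2\|_2\le\|E\|_2$. The second inequality follows from (5) and

$$
|e^{iv}-1-iv|^2\le\min(4v^2,v^4/4)\le4\ell(|v|).
$$

(b) Let $A=PUP$, viewed as an operator on the range of $P$. Then $\chi(t)=e^{-it\operatorname{tr}PF}\det A$ and $AA^*=PP_tP=P(1-D^2)$. Thus $|\chi(t)|^2=\det(1-PD^2)$. By (5),

$$
\operatorname{tr}(PD^2)=\operatorname{tr}P-\operatorname{tr}(PP_t)=\tfrac12\|D\|_2^2=2\gamma(t).
$$

The eigenvalues $x$ of $PD^2$ lie in $[0,\min(1,t^2\eta^2)]$. Now apply $1-x\le e^{-x}$ and, for $x<1$, $1-x\ge e^{-x/(1-x)}$.

(c) Here $A$ is invertible, and $A^{-1}=A^*(AA^*)^{-1}=PU^*P(1-D^2)^{-1}$. Also $dA/dt=iPFP\,A+iPFQUP$. Therefore

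$$
\chi'/\chi=i\operatorname{tr}(PFQUPA^{-1})=i\operatorname{tr}\big(PFQP_tP(1-D^2)^{-1}\big).
$$

The last $P$ commutes with $(1-D^2)^{-1}$ and can be removed by cyclicity. Finally, $QP_t=QD$ and $iPFQ=-PP'$. ∎

## 3. A trace inequality

Say that a matrix $X$ has *band* $r$ if $X_{ab}=0$ whenever $|f_a-f_b|>r$. Bands add under multiplication.

Suppose $X$ has band $r$, and let $v,w$ be unit vectors. Then $s\mapsto\langle(e^{is\partial}X)v,w\rangle$ is entire of exponential type at most $r$, and it is bounded by $\|X\|$ on $\mathbb R$. Bernstein's inequality for such functions gives

$$
\|\partial X\|\le r\|X\|. \tag{8}
$$

A nondecreasing function $w:[0,\infty)\to[0,\infty)$ is a *majorant* of $m$ if $|m(u)|\le w(|u|)$ for all $u$, and $\|m(\partial)X\|\le w(r)\|X\|$ whenever $X$ has band $r$. By (8), $r^a$ is a majorant of $u^a$ for each integer $a\ge0$.

**Lemma 7.** *Let $n\ge2$, and let $m_1,\dots,m_n$ have majorants $w_1,\dots,w_n$. Suppose that $m_l(0)=0$ for at least one $l$. Then*

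$$
\Big|\operatorname{tr}\prod_{l=1}^n\big(m_l(\partial)P\big)\Big|\le C^n\sum_{p=1}^n\int w_p(16nu)\prod_{l\ne p}w_l(4u)\,d\nu(u).
$$

*Proof.* **Decomposition.** Fix a smooth even function $\theta:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. Write $\theta(u)=\int k(s)e^{isu}ds$, and let $b=\int|k|$.

Choose $j_0\in\mathbb Z$ such that $2^{j_0}$ is smaller than every nonzero difference between diagonal entries of $F$ in absolute value. Put $T_{j_0-1}=0$, and for $j\ge j_0$ put

$$
T_j=\theta(2^{-j}\partial)P=\int k(s)\,e^{is2^{-j}\partial}P\,ds,\qquad\Delta_j=T_j-T_{j-1}.
$$

Then $P=\sum_{j\ge j_0}\Delta_j$ is a finite sum. Each $T_j$ has band $2^j$ and satisfies $\|T_j\|\le b$. The matrix $\Delta_{j_0}=T_{j_0}$ has band $0$. For $j>j_0$, the multiplier defining $\Delta_j$ has modulus at most $1$ and vanishes unless $|u|\in I_j:=(2^{j-2},2^j)$. In particular,

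$$
\|\Delta_j\|_2^2\le2\nu(I_j)\qquad(j>j_0). \tag{9}
$$

**Grouping.** Expand the trace as the sum of $\operatorname{tr}\prod_l(m_l(\partial)\Delta_{j_l})$ over $(j_1,\dots,j_n)$. Let $j$ be the largest index, and let $p$ be the first position where it occurs. Among the other positions, let $i$ be the largest index, and let $p'$ be the first of them where it occurs.

Fix $(p,p',i,j)$. The remaining indices range independently. The constraint on $j_l$ is $j_l\le i-1$ if $l<p'$, or if $l<p$ and $i=j$. Otherwise it is $j_l\le i$. Summing over these indices gives a single trace

$$
\tau=\operatorname{tr}\prod_l\big(m_l(\partial)X_l\big),\qquad X_p=\Delta_j,\quad X_{p'}=\Delta_i,\quad X_l\in\{T_i,T_{i-1}\}\ \ (l\ne p,p').
$$

**Vanishing terms.** If $j=j_0$, all $X_l$ have band $0$, and $\tau=0$ because some $m_l(0)=0$.

Let $j>j_0$. The cyclically ordered product of the factors other than the $p$-th has band $(n-1)2^i$, and it has band $0$ if $i=j_0$. The $p$-th factor has nonzero entries only where the corresponding diagonal entries of $F$ differ by more than $2^{j-2}$. Hence $\tau=0$ unless

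$$
j_0<i\le j\quad\text{and}\quad2^j\le4n\,2^i. \tag{10}
$$

**Remaining terms.** Let $W_p(r)=w_p(4nr)\prod_{l\ne p}w_l(r)$, which is nondecreasing. Estimate the factors at $p$ and $p'$ in Hilbert–Schmidt norm and the others in operator norm. Under (10),

$$
|\tau|\le b^{n-2}W_p(2^i)\|\Delta_i\|_2\|\Delta_j\|_2\le\tfrac12b^{n-2}\big(W_p(2^i)\|\Delta_i\|_2^2+W_p(2^j)\|\Delta_j\|_2^2\big).
$$

There are fewer than $n$ choices of $p'$, and at most $3+\log_2n$ values of $j-i$. Each $u>0$ lies in at most two intervals $I_j$, and $2^j\le4u$ on $I_j$. So (9) gives

$$
\sum_{j>j_0}W_p(2^j)\|\Delta_j\|_2^2\le4\int W_p(4u)\,d\nu(u).
$$

The full trace is therefore at most $4n(3+\log_2n)\,b^{n-2}\sum_p\int W_p(4u)\,d\nu(u)$ in modulus. ∎

## 4. The finite-dimensional inequalities

**Proposition 8.** *For all real $t$ and all $k\ge2$:*

$$
|\chi(t)-e^{-\sigma^2t^2/2}|\le CL(t)\,e^{-\sigma^2t^2/2+L(t)/2}, \tag{11}
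$$

$$
|t|\eta\le1+\sqrt{8L(t)}, \tag{12}
$$

$$
|\chi(t)|\ge\exp\big(-\gamma(t)/(1-t^2\eta^2)\big)\quad\text{if }|t|\eta<1, \tag{13}
$$

$$
|\kappa_k|\le C^kk!\,M_k. \tag{14}
$$

*Proof.* Inequality (13) is part of Lemma 6(b). Inequality (12) follows from $tP'=D-E$ and Lemma 6(a).

**Proof of (11).** By conjugation we may take $t>0$. Since $1-\cos v\ge v^2/2-\ell(|v|)/2$, Lemma 6(b) gives

$$
|\chi(t)|\le e^{-\sigma^2t^2/2+L(t)/2}.
$$

This proves (11) when $L(t)>1/128$.

Suppose $L(t)\le1/128$. By Lemma 6(a), $\|D\|^4\le\|D^2\|_2^2\le1/16$, so $\|D\|\le1/2$. Insert

$$
D(1-D^2)^{-1}=tP'+E+D^3(1-D^2)^{-1}
$$

into (7) and multiply by $t$. Using (6) and $tP'=D-E$, we obtain

$$
t\frac{\chi'(t)}{\chi(t)}+\sigma^2t^2=-\operatorname{tr}\big(P\,(tP')\,E\big)-\operatorname{tr}\big(P(D-E)D^3(1-D^2)^{-1}\big). \tag{15}
$$

By Lemma 6(a), the second trace has modulus at most

$$
\tfrac43\big(\|D^2\|_2^2+\tfrac12\|E\|_2\|D^2\|_2\big)\le2\|E\|_2^2\le16L(t).
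$$

For the first trace, apply Lemma 7 with $m_1=1$, $m_2(u)=itu$ and $m_3(u)=e^{itu}-1-itu$. These have majorants

$$
w_1=1,\qquad w_2(r)=tr,\qquad w_3(r)=\min(2tr,\,t^2r^2/2).
$$

For $w_3$, this follows from (8) and the formulas

$$
m_3(\partial)X=\int_0^t(e^{is\partial}-1)\,i\partial X\,ds=-\int_0^t(t-s)\,e^{is\partial}\partial^2X\,ds.
$$

Each integrand in Lemma 7 is at most $w_2(48u)w_3(48u)\le2\cdot48^3\ell(tu)$. Hence the right side of (15) has modulus at most $CL(t)$.

For $0<s\le t$ we have $L(s)\le(s/t)^2L(t)$, so the same estimate holds at $s$. Thus $\chi(t)=e^{-\sigma^2t^2/2+\psi}$ with

$$
|\psi|\le C\int_0^tL(s)\frac{ds}s\le CL(t).
$$

Since $L(t)\le1/128$, this gives $|e^\psi-1|\le CL(t)$, and (11) follows.

**Proof of (14).** For small $t$, expand (7) using

$$
D(1-D^2)^{-1}=\sum_{r\text{ odd}}D^r,\qquad D=\sum_{a\ge1}\frac{(it)^a}{a!}\partial^aP.
$$

Comparing coefficients of $t^{k-1}$ gives

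$$
\kappa_k=-(k-1)!\sum_{r\text{ odd}}\ \sum_{\substack{a_1+\dots+a_r=k-1\\a_l\ge1}}\operatorname{tr}\Big(P\,(\partial P)\,\frac{\partial^{a_1}P}{a_1!}\cdots\frac{\partial^{a_r}P}{a_r!}\Big).
$$

There are at most $2^{k-2}$ terms. Each has $n=r+2\le k+1$ factors, with multipliers of the form $u^a/a!$ whose exponents sum to $k$. If the $p$-th exponent is $a$, the $p$-th integrand in Lemma 7 is at most

$$
(4u)^k\frac{(4n)^a}{a!}\le(4u)^ke^{4n}.
$$

So each trace has modulus at most $C^kM_k$, which proves (14). ∎

## 5. Proofs of Theorems 1–3

We first transfer Proposition 8 to the process. We claim that (11)–(13) hold for every admissible $f$, with $\chi(t)=\mathbb Ee^{it\bar S(f)}$, $\nu=\nu_f$ and $\eta=\eta(f)$. We also claim that (14) holds for $f\in\mathcal B_c$.

**Step 1: matrices.** Let $0\le K\le1$ be a matrix, and let $f=\operatorname{diag}(f_a)$. Define

$$
V=\begin{pmatrix}K^{1/2}\\(1-K)^{1/2}\end{pmatrix},\qquad W=\begin{pmatrix}(1-K)^{1/2}\\-K^{1/2}\end{pmatrix},\qquad P=VV^*,\qquad F=f\oplus0.
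$$

The maps $V$ and $W$ are isometries with complementary orthogonal ranges. So $P$ is a projection, $Q=WW^*$, and $\|QFP\|=\|W^*FV\|=\|H_f\|$. Also $\operatorname{tr}PF=\operatorname{tr}Kf$. By block triangularity,

$$
\det(1+(e^{itF}-1)P)=\det(1+(e^{itf}-1)K).
$$

The off-diagonal blocks of $P$ equal $(K-K^2)^{1/2}$, and the $a$-th row of this matrix has squared norm $q(a)$. Hence the measure $\nu$ of Section 2 equals $\nu_f$. The claim follows in this case.

**Step 2: simple functions.** Let $f=\sum_{i=1}^mc_i1_{B_i}\in\mathcal B_c$, where the $c_i$ are distinct and nonzero and the $B_i$ are disjoint. Put $B=\bigcup B_i$. By (3),

$$
\nu_f=\frac12\sum_{i\ne j}\|1_{B_i}K_B1_{B_j}\|_2^2\,\delta_{|c_i-c_j|}+\sum_i\operatorname{tr}\big(1_{B_i}(K_B-K_B^2)\big)\,\delta_{|c_i|}. \tag{16}
$$

The number $\eta(f)^2$ is the spectral radius of $Kf(1-K)f$, which equals that of $K_Bf(1-K_B)f$. Together with (1), this allows us to replace $K$ by the trace class operator $K_B$.

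Choose finite-rank projections $\Pi_n$ that increase to the identity on $L^2(B)$ and commute with every $1_{B_i}$. Step 1 applies to $\Pi_nK_B\Pi_n$ on the range of $\Pi_n$, and $\Pi_nK_B\Pi_n\to K_B$ in trace norm. Hence the means, the finitely many masses in (16), and $\eta$ all converge. The determinants in (1) converge locally uniformly in $t\in\mathbb C$, so the cumulants converge too. Thus (11)–(14) pass to the limit.

**Step 3: general functions.** We have $|\ell(a)-\ell(b)|\le3(a+b)|a-b|$ for $a,b\ge0$. Cauchy–Schwarz in (3) therefore gives

$$
|L_f(t)-L_g(t)|\le3t^2\big(\sigma(f)+\sigma(g)\big)\,\sigma(f-g). \tag{17}
$$

The same bound holds for $\gamma(t)$. The quantities $\sigma$, $\eta$ and $\chi(t)$ are also continuous in the seminorm $\sigma$. Simple functions in $\mathcal B_c$ are dense among admissible functions, so (11)–(13) extend to all admissible $f$.

For (14), approximate $f\in\mathcal B_c$ uniformly by simple functions supported in a fixed compact set. Then $M_k$ converges by dominated convergence. The cumulants converge because the number of points in a compact set has moments of all orders.

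This proves the claim, and with it **(4) and Theorem 3**. ∎

**End of the proof of Theorem 1.** The bound $\Lambda\le M_p/\sigma^p$ follows from $\ell(v)\le v^p$. For the Kolmogorov bound, normalize $\sigma=1$. We may assume $\Lambda\le1/2$. Put $T=1/(2\Lambda)$. For $|t|\le T$,

$$
L_f(t)\le\Lambda t^2\max(1,|t|)\le t^2/2.
$$

Esseen's smoothing inequality [F, XVI.3] and (4) give

$$
\operatorname{Kol}(f)\le C\int_{-T}^T\frac{|\chi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac CT\le C\Lambda\int_{\mathbb R}(|t|+t^2)e^{-t^2/4}dt+C\Lambda .
$$

The right side is at most $C\Lambda$. ∎

**Proof of Theorem 2.** Let $\sigma(f)=1$, and write $\nu=\nu_f$. For $0<\varepsilon\le1$,

$$
\varepsilon\int_{u>\varepsilon}u^2d\nu\le\Lambda\le\varepsilon+\int_{u>\varepsilon}u^2d\nu.
$$

So (a) is equivalent to $\Lambda(f_n)\to0$. By Theorem 1, it suffices to prove

$$
\eta\le4\Lambda^{1/3},\qquad\Lambda^2\le C\big(\eta^2+|\chi(1)-e^{-1/2}|\big). \tag{18}
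$$

For the first inequality, take $t=\Lambda^{-1/3}\ge1$ in (12), and use $L(t)\le t^3\Lambda=1$.

For the second, we may assume $\eta\le1/2$, since $\Lambda\le1$. Put $G=\frac12-\gamma(1)$. By Cauchy–Schwarz and $\int u^2d\nu=1$,

$$
G=\int\Big(\frac{u^2}2-1+\cos u\Big)d\nu\ge c\int\min(u^2,u^4)\,d\nu\ge c\Lambda^2.
$$

Since $\gamma(1)\le1/2$, inequality (13) gives $|\chi(1)|\ge e^{-\gamma(1)-\eta^2}$. Therefore

$$
e^{1/2}|\chi(1)|\ge e^{G-\eta^2}\ge1+G-\eta^2.
$$

Thus $G\le\eta^2+e^{1/2}|\chi(1)-e^{-1/2}|$, which proves (18). ∎

## 6. Proofs of the corollaries

**Proof of Corollary 4.** Since $L_f(t)\le\max(t^2,|t|^3)L_f(1)$, Theorem 1 gives (i) and (ii) whenever $L_{f,\rho}(1)\to0$. The case $s=0$ of (i) also follows directly from Chebyshev's inequality.

(a) For $k\ge3$,

$$
|f(z)-f(w)|^k\le A^k\min(1,|z-w|)^3\big(1_B(z)+1_B(w)\big).
$$

Hence $M_{k,\rho}(f)\le A^k\varepsilon_\rho$. Apply Theorems 1 and 3, and note that $L_{f,\rho}(1)\le M_{3,\rho}(f)$.

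(b) For $g\in H^1$,

$$
\|g(\cdot+h)-g\|_{L^2}\le2\|g\|_{H^1}\min(1,|h|). \tag{19}
$$

The first hypothesis therefore gives $\sigma_\rho(g)\le C_0\|g\|_{H^1}$, with $C_0$ independent of $\rho$. In particular, $H^1$ functions are admissible. For $g\in C_c^\infty$, the second hypothesis and the proof of (a) give $L_{g,\rho}(1)\to0$. By (17),

$$
\limsup_{\rho\to\infty} L_{f,\rho}(1)\le3C_0^2\big(\|f\|_{H^1}+\|g\|_{H^1}\big)\|f-g\|_{H^1}.
$$

Now let $g\to f$ in $H^1$.

(c) For $\phi_\rho(z)=\rho\,\phi(\sqrt\rho z)$,

$$
\int\min(1,|z|)^k\phi_\rho^2\,dz=\rho\int\min(1,|h|/\sqrt\rho)^k\phi(h)^2\,dh.
$$

For $k=2$ this is at most $\int|h|^2\phi^2$. For $k=3$ it is at most $\int|h|^2\min(1,|h|/\sqrt\rho)\,\phi^2$. The last integral tends to zero when $\int|h|^2\phi^2<\infty$, and it is always at most $\rho^{-1/2}\int|h|^3\phi^2$. ∎

**Proof of Corollary 5.** Here $q=\lambda-\int\phi^2$ is constant. Put $\omega_f(h)=\|f(\cdot+h)-f\|_{L^2}$. Then

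$$
\sigma(f_R)^2=R^d\Big(\frac12\int\omega_f(h/R)^2\phi(h)^2dh+q\|f\|_{L^2}^2\Big). \tag{20}
$$

For $R\ge1$ define

$$
V_R=R^{d-2}\Big(\int\min(R,|h|)^2\phi(h)^2dh+qR^2\Big).
$$

This is positive and nondecreasing in $R$.

The function $\omega_f$ is continuous, is positive away from $0$, and tends to $\sqrt2\|f\|_{L^2}$ at infinity. So it is bounded below on $|h|\ge1$. For $0<|h|<1$, use $\omega_f(nh)\le n\,\omega_f(h)$ with $n=\lceil1/|h|\rceil$. It follows that $\omega_f(h)\ge c_f\min(1,|h|)$ for some $c_f>0$. With (19) and (20), this gives

$$
\sigma(f_R)^2\ge c_f'V_R,\qquad\sigma(g_R)^2\le2\|g\|_{H^1}^2V_R\quad(g\in H^1). \tag{21}
$$

*Case 1: $\sigma(f_R)\to\infty$.* Fix $0<\varepsilon<1$. Write $f=g+b$ with $g\in H^1$ and $b\in L^2\cap L^\infty$. By moving a $C_c^\infty$ function from $g$ to $b$, we can make $\|g\|_{H^1}$ as small as we like. By (21), we may therefore assume $\sigma(g_R)\le\varepsilon\sigma(f_R)$ for all $R\ge1$.

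Then $\sigma(b_R)\le2\sigma(f_R)$. Using (17) and $M_3(b_R)\le2\|b\|_\infty\sigma(b_R)^2$, we get

$$
\Lambda(f_R)\le9\varepsilon+\frac{M_3(b_R)}{\sigma(f_R)^3}\le9\varepsilon+\frac{8\|b\|_\infty}{\sigma(f_R)}.
$$

Hence $\Lambda(f_R)\to0$, and Theorem 1 applies.

*Case 2: $\liminf\sigma(f_R)<\infty$.* By (21), $V_R$ is bounded. This forces $d=2$, $q=0$ and $\int|h|^2\phi^2<\infty$. Plancherel's theorem and Fatou's lemma, applied to (20), give

$$
\iint(\xi\cdot h)^2\phi(h)^2|\hat f(\xi)|^2\,dh\,d\xi<\infty.
$$

The matrix $\int hh^{\mathsf T}\phi(h)^2dh$ is positive definite, because $\int\phi^2=\lambda>0$. So $f\in H^1$. Also $\inf_{R\ge1}\sigma(f_R)>0$ by (21). Corollary 4(c), with $\rho=R^2$, now gives the normal limit.

*Rates.* If $q>0$, then $\sigma(f_R)^2\ge qR^d\|f\|_{L^2}^2$, and we use $\operatorname{Kol}(f_R)\le C\|f\|_\infty/\sigma(f_R)$. If $q=0$, then

$$
M_3(f_R)\le\tfrac12R^{d-3}\|\nabla f\|_{L^3}^3\int|h|^3\phi^2,\qquad\sigma(f_R)^2\ge c_f'V_1R^{d-2}.
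$$

In both cases Theorem 1 gives $O(R^{-d/2})$. ∎

## 7. Sharpness

Both examples use the following fact. Let $e_j$ be real unit vectors in $L^2(\mathbb R^2)$ whose supports are disjoint and form a locally finite family. Then the projection kernel $\sum_je_j(z)e_j(w)$ defines a process of independent points with densities $e_j^2$.

### The decay exponent 2 is optimal

Choose a smooth real $e$ of unit $L^2$ norm, supported in the annulus $1<|z|<2$. Put $e_j(z)=2^{-j}e(2^{-j}z)$ for $j\ge0$. If $z$ and $w$ lie in the support of $e_j$, then $1+|z-w|\le5\cdot2^j$. So the resulting smooth projection kernel satisfies

$$
|K(z,w)|\le25\|e\|_\infty^2(1+|z-w|)^{-2}.
$$

Let $\xi$ have density $e^2$. Choose $f\in C_c^\infty$, supported in the same annulus, such that $f(\xi)$ is not a.s. constant. For every $\rho=4^n$ with $n\ge0$, the statistic $S_\rho(f)$ has the law of $f(\xi)$. This law is bounded and nondegenerate, so there is no Gaussian limit.

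### The rate $\rho^{-1/2}$ is optimal, even under (2)

Choose a real $e\in C_c^\infty((0,1)^2)$ such that $e^2$ is the density of a random vector $\xi$ with independent coordinates. Arrange that the third central moments of the two coordinates are $m\ne0$ and $0$. Put $e_n=e(\cdot-n)$ for $n\in\mathbb Z^2$.

The resulting projection kernel is smooth and bounded, and it vanishes for $|z-w|\ge\sqrt2$. Its dilations therefore satisfy (2).

Take $f\in C_c^\infty$ with $J=\int(\partial f/\partial x_1)^3\ne0$, and put $R=\sqrt\rho$. Then

$$
S_\rho(f)=\sum_nf\big((n+\xi_n)/R\big),
$$

where the $\xi_n$ are independent copies of $\xi$. Only $O(R^2)$ summands are nonzero. After centring, each equals $R^{-1}\nabla f(n/R)\cdot(\xi_n-\mathbb E\xi)+O(R^{-2})$. By Riemann sums,

$$
\sigma_\rho(f)\to s>0,\qquad\kappa_{3,\rho}(f)=R^{-1}(mJ+o(1)).
$$

Let $Y_\rho=\bar S_\rho(f)/\sigma_\rho(f)$. Expanding the characteristic functions of the summands gives, uniformly for $0\le t\le1$,

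$$
\mathbb Ee^{itY_\rho}-e^{-t^2/2}=\frac1R\Big(\frac{mJ}{6s^3}(it)^3e^{-t^2/2}+o(1)\Big).
$$

Fix a nonzero $\zeta\in C_c^\infty(0,1)$ with $\zeta\ge0$. Define the Schwartz function $h(x)=\int\zeta(t)e^{itx}dt$, and let $Z\sim N(0,1)$. The last display shows that $R\,|\mathbb Eh(Y_\rho)-\mathbb Eh(Z)|$ has a positive limit. Integration by parts gives

$$
|\mathbb Eh(Y_\rho)-\mathbb Eh(Z)|\le\|h'\|_{L^1}\operatorname{Kol}_\rho(f).
$$

Hence $\liminf_{\rho\to\infty}\rho^{1/2}\operatorname{Kol}_\rho(f)>0$, which matches the upper bound in Corollary 4.

## References

- [AHM] Y. Ameur, H. Hedenmalm, N. Makarov, *Fluctuations of eigenvalues of random normal matrices*, Duke Math. J. 159 (2011).
- [ASS] J. Avron, R. Seiler, B. Simon, *The index of a pair of projections*, J. Funct. Anal. 120 (1994).
- [B] R. Berman, *Determinantal point processes and fermions on polarized complex manifolds: bulk universality*, Springer Proc. Math. Stat. 269 (2018).
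- [BD] J. Breuer, M. Duits, *The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles*, Adv. Math. 265 (2014).
- [CXY] T. Cong, A. Xia, J. E. Yukich, *Quantitative CLTs for geometric statistics of dependent marked point processes*, arXiv:2606.27898.
- [DGTT] T.-C. Dinh, S. Ghosh, H.-S. Tran, M.-H. Tran, *Gaussian fluctuations for spin systems and point processes: near-optimal rates via quantitative Marcinkiewicz's theorem*, arXiv:2107.08469.
- [DL] A. Deleporte, G. Lambert, *Universality for free fermions and the local Weyl law for semiclassical Schrödinger operators*, arXiv:2109.02121.
- [F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
- [HR] A. Haimi, J. L. Romero, *Normality of smooth statistics for planar determinantal point processes*, arXiv:2210.10588.
- [HW] A. Haimi, A. Wennman, *A central limit theorem for fluctuations in polyanalytic Ginibre ensembles*, IMRN (2019).
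- [K] Yu. A. Kordyukov, *Monte Carlo methods on compact symplectic manifolds*, arXiv:2608.07021.
- [KY] M. Krishnapur, D. Yogeshwaran, *Stationary random measures: covariance asymptotics, variance bounds and central limit theorems*, arXiv:2411.08848.
- [L] R. Lyons, *Determinantal probability measures*, Publ. Math. IHÉS 98 (2003).
- [RV] B. Rider, B. Virág, *Complex determinantal processes and $H^1$ noise*, Electron. J. Probab. 12 (2007).
- [S00] A. Soshnikov, *Determinantal random point fields*, Russian Math. Surveys 55 (2000).
- [S02] A. Soshnikov, *Gaussian limit for determinantal random point fields*, Ann. Probab. 30 (2002).
- [ST] T. Shirai, Y. Takahashi, *Random point fields associated with certain Fredholm determinants I*, J. Funct. Anal. 205 (2003).
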